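\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cl}{C_{\mathrm{list}}}
\newcommand{\Zo}{Z^{\circ}}
\newcommand{\Ho}{H^{\circ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{A Coupling Converse and a Uniformity Criterion for Zero-Error Sum Capacity}
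\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{94A40, 94A17, 05D05}
\keywords{Deterministic multiple-access channel, adder channel, zero-error capacity,
uniquely decodable code pairs, R\'enyi entropy}

\begin{abstract}
We ask on which deterministic two-user multiple-access channels uniquely
decodable code pairs can reach the Shannon sum capacity. We prove that this
is possible only if some capacity-achieving pair of input distributions makes
the output uniform on its support. In particular, there is a strict loss
whenever the Shannon sum capacity is not the logarithm of an integer. The
condition is both necessary and sufficient for the regularized R\'enyi
entropy of any order above one on every deterministic channel, for list codes
on every adder channel, and for unique decoding on adder channels with
interval alphabets.
\end{abstract}

\maketitle

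\section{Introduction}\label{sec:introduction}

In a deterministic multiple-access channel, two senders choose symbols $x$
and $y$ without communicating, and the receiver sees a fixed function
$f(x,y)$. If a small fraction of the message pairs may be confused, the best
sum rate is the largest entropy of $f(X,Y)$ over independent
inputs~\cite{Ahlswede71,Liao}. If no confusion is allowed, the two codebooks
must form a uniquely decodable pair, and the best sum rate is unknown even
when $f$ adds two bits. The first question about such a channel is whether
forbidding errors costs anything. We give a single-letter condition that
every channel without such a cost must satisfy.

\subsection{Background and related work}

The question has been approached one channel, or one special family, at a
time. Dueck~\cite{Dueck} designed a deterministic channel on which the
maximal-error region, which in this setting is the zero-error region, is
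smaller than the average-error region. Its sum capacities also differ;
see~\cite{NEL-rel}. Vanroose~\cite{Vanroose} showed that the two regions
coincide for the binary switching channel. Ahlswede and Cai~\cite{AC}
determined the region for list codes when one of the inputs can be read from
the output, a class that contains both examples.

The binary adder channel lies outside that class. Lindstr\"om's upper bound
of $3/2$ bits~\cite{Lindstrom}, which is the Shannon sum capacity, stood for
more than fifty years, while progress was made on constructions~\cite{BNOWW}
and near the corners of the region~\cite{OS}. Zhang~\cite{Zhang} recently
proved a strict loss by restricting a code to the pairs whose sum equals one
on a set of coordinates. Yu~\cite{Yu} iterated this step and placed the
zero-error sum capacity between $1.3186$ and $1.4801$ bits. These two papers
are the closest antecedents of ours. Both rest on numerical comparisons
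between entropy functions particular to the binary adder channel, which do
not indicate what happens for other alphabets or other functions $f$.

Several of our tools are borrowed. Making the two inputs dependent so as to
favor likely outputs is the idea behind the restrictions
in~\cite{Zhang,Yu}. That a weak dependence has a first-order effect at a
second-order cost underlies the cooperation gains of Noorzad, Effros, and
Langberg~\cite{NEL-coop}. Capacity-achieving codes are known to have nearly
independent outputs~\cite{SV}. Removing correlations by conditioning on few
coordinates is the wringing or pinning method~\cite{Ahlswede82,Montanari,RT}.
We also use Marton's transportation inequality~\cite{Marton} and the
Efron--Stein decomposition~\cite{ES}, the latter as in the tensorization of
maximal correlation~\cite{Witsenhausen}.

\subsection{Main results and proof strategy}

Let $f:\cX\times\cY\to\cZ$ be a map between finite nonempty sets, and
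put\footnote{Logarithms are natural, and rates are in nats unless bits are
mentioned.}
\[
C:=\max_{p,q}H\bigl(f(X,Y)\bigr),\qquad X\sim p,\ Y\sim q\text{ independent}.
\]
A maximizer $(p,q)$ is \emph{flat} if the distribution of $f(X,Y)$ is uniform
on its support. We write $C_0$ for the zero-error sum capacity and $\Cl$ for
its analogue with lists of bounded size. For $1<\alpha\le\infty$, we write
$C_\alpha$ for the supremum of the R\'enyi entropy of the output per
coordinate, over all blocklengths and all pairs of independent input vectors.
Section~\ref{sec:model} gives the definitions and shows that
$C_0\le\Cl\le C_\alpha\le C$.

\begin{theorem}[Uniformity criterion]\label{thm:renyi}
For every $f$ and every $1<\alpha\le\infty$, one has $C_\alpha=C$ if and only
if some maximizer is flat.
\end{theorem}

Thus, if long blocks with arbitrary dependence among their coordinates
approach the Shannon value, then one channel use already attains it. The case
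$\alpha=\infty$ gives our main conclusion about codes.

\begin{theorem}[Main result]\label{thm:main}
Suppose that no maximizer is flat. This holds in particular when $C$ is not
the logarithm of an integer. Then there is $\delta>0$ with the following
property. For all $n$ and $L$, if $A\subseteq\cX^n$, $B\subseteq\cY^n$, and
every output word has at most $L$ preimages in $A\times B$, then
\begin{equation}\label{eq:main}
|A||B|\le L\,e^{n(C-\delta)}.
\end{equation}
In particular, $C_0\le\Cl<C$.
\end{theorem}

The Shannon sum capacities of the binary adder channel and of Dueck's channel
are $3/2$ and $5/2$ bits. Since $2^{3/2}$ and $2^{5/2}$ are not integers,
both strict losses follow at once. The switching channel attains $\log3$ with
a uniform output. For adder channels the criterion also works in the other
direction.

\begin{theorem}[Adder channels]\label{thm:adder}
Let $\cX,\cY$ be finite subsets of an abelian group, and let $f(x,y)=x+y$.
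\begin{enumerate}
\item[(a)] One has $\Cl=C$ if and only if some maximizer is flat.
\item[(b)] Let $\cX=\{0,\ldots,a-1\}$ and $\cY=\{0,\ldots,b-1\}$ in
$\mathbb Z$, with $a,b\ge2$. Then $C_0=C$ if and only if
$\{0,\ldots,a+b-2\}$ is a direct sum $S\oplus S'$ with $S\subseteq\cX$ and
$S'\subseteq\cY$. In particular, $C_0<C$ whenever $a=b$.
\end{enumerate}
\end{theorem}

Our proof uses compactness and gives no numerical value of $\delta$. It
therefore does not improve the numerical bounds of~\cite{Yu} for the binary
adder channel, whose exact zero-error sum capacity remains undetermined.

The converse correlates the two input vectors slightly, keeping the law of
each, in a direction that favors likely outputs. A correlation of strength
$\theta$ costs order $\theta^2$ and should gain order $\theta$. The difficulty
is that correlating one coordinate affects the others through the unknown
internal structure of the inputs, and this effect could cancel the gain. We
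show that it cannot. Strong correlations between two coordinates contribute
nothing, because the corresponding outputs are nearly independent. A large
number of weak correlations can escape every such pairwise test. We detect
them with a cubic statistic of the output and exclude them using the
second-order optimality of the maximizer.

Section~\ref{sec:entropy} records the single-letter estimates, and
Section~\ref{sec:stable} regularizes the inputs.
Sections~\ref{sec:decoupling} and~\ref{sec:weak} control the weak
correlations. The converse is completed in Section~\ref{sec:converse}, and
Section~\ref{sec:achievability} treats adder channels.

\section{Model, notation, and elementary bounds}\label{sec:model}

The map $f$ acts on words coordinatewise. Put $[n]=\{1,\ldots,n\}$ and
$N=\max\{|\cX|,|\cY|,|\cZ|\}$. The R\'enyi entropies of a distribution $P$ are
\[
H_\alpha(P)=-\frac1{\alpha-1}\log\sum_zP(z)^\alpha\quad(1<\alpha<\infty),
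\qquad H_\infty(P)=-\log\max_zP(z).
\]
We fix $\alpha\in(1,\infty]$ and set $\kappa=\alpha/(\alpha-1)$, with
$\kappa=1$ if $\alpha=\infty$. Unmarked norms are $L^2$ norms, and $L^2_0(P)$
is the space of functions on $\supp P$ with mean zero. Such functions are
called \emph{centered}.

\begin{definition}[Sum capacities]
A \emph{list-$L$ code} of length $n$ is a pair of nonempty sets
$A\subseteq\cX^n$, $B\subseteq\cY^n$ such that each word of $\cZ^n$ has at
most $L$ preimages in $A\times B$. Its rate is $n^{-1}\log(|A||B|)$. A
list-$1$ code is a uniquely decodable pair, and $C_0$ is the supremum of the
rates of such pairs. The number $\Cl$ is the supremum of those $R$ for which,
for some fixed $L$, there are arbitrarily long list-$L$ codes of rate at
least $R$. Finally,
\[
C_\alpha:=\sup_{n\ge1}\ \sup_{X,Y}\ \frac1nH_\alpha\bigl(f(X,Y)\bigr),
\]
where $X\in\cX^n$ and $Y\in\cY^n$ are independent random vectors.
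\end{definition}

\begin{proposition}[Basic properties]\label{prop:basic}
Every list-$L$ code satisfies $|A||B|\le Le^{nC_\infty}$. Moreover,
\[
C_0\le\Cl\le C_\infty\le C_\alpha\le C,
\]
and $C_\alpha=C$ if some maximizer is flat.
\end{proposition}

\begin{proof}
Under uniform inputs on $A$ and $B$, each output has probability at most
$L/(|A||B|)$. This proves the first claim and $\Cl\le C_\infty$. Powers of a
uniquely decodable pair are uniquely decodable, so $C_0\le\Cl$. For
$Z=f(X,Y)$ we have
$H_\infty(Z)\le H_\alpha(Z)\le H(Z)\le\sum_jH(Z_j)\le nC$. A flat maximizer
gives equality throughout with $n=1$.
\end{proof}

\begin{lemma}[Change of measure]\label{lem:change}
Let $X,Y$ be independent. If $(X',Y')$ is any coupling of their laws, then
\begin{equation}\label{eq:change}
H_\alpha\bigl(f(X,Y)\bigr)\le\sum_{j=1}^nH\bigl(f(X'_j,Y'_j)\bigr)
+\kappa I(X';Y').
\end{equation}
\end{lemma}

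\begin{proof}
Let $P$ and $P'$ be the laws of $f(X,Y)$ and $f(X',Y')$. For finite $\alpha$,
the log-sum inequality gives
\[
(\alpha-1)H(P')+\alpha D(P'\|P)=\sum_zP'(z)\log\frac{P'(z)}{P(z)^\alpha}
\ge(\alpha-1)H_\alpha(P).
\]
For $\alpha=\infty$, use $H(P')+D(P'\|P)=-\sum_zP'(z)\log P(z)\ge H_\infty(P)$.
Now $D(P'\|P)\le I(X';Y')$ by data processing, and $H(P')$ is at most the sum
of its marginal entropies.
\end{proof}

\subsection{Sections of an input pair}

For $T\subseteq[n]$, a \emph{section} of an independent pair $(X,Y)$ is its
conditional law given an event $\mathcal E=\{X_T=x_T,\,Y_T=y_T\}$ of positive
probability. The two vectors remain independent in a section. For
$Z=f(X,Y)$, the pointwise bound $P_Z\ge\Prob(\mathcal E)P_{Z|\mathcal E}$ gives
\begin{equation}\label{eq:section}
H_\alpha(P_{Z|\mathcal E})\ge H_\alpha(P_Z)-\kappa\log\frac1{\Prob(\mathcal E)}.
\end{equation}
An \emph{$\eps$-sample} is a random set $T\subseteq[n]$ that contains each
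coordinate independently with probability $\eps$. Samples are independent of
all other random variables.

\section{A second-order entropy estimate}\label{sec:entropy}

Let $\cO$ be the compact set of maximizers. In this section $(p,q)\in\cO$, the
symbols $X\sim p$ and $Y\sim q$ are independent, and $Z=f(X,Y)$ has law $Q$.
On the supports, define
\[
\omega(z):=-\log Q(z)-C,\qquad d(x,y):=\omega(f(x,y)),\qquad
V(p,q):=\E\,d(X,Y)^2.
\]
The function $V$ is the variance of $\log Q(Z)$. It is continuous on $\cO$ and
vanishes exactly at flat maximizers. Write $R$ for conditional expectation
given $Z$, and abbreviate $u(X)$, $v(Y)$, and $d(X,Y)$ to $u$, $v$, and $d$.

\begin{lemma}[Optimality conditions]\label{lem:optimal}
One has $\E[d\mid X]=\E[d\mid Y]=0$. For all $u\in L^2_0(p)$ and
$v\in L^2_0(q)$,
\begin{equation}\label{eq:hessian}
2\,\E[duv]\le\|Ru+Rv\|^2.
\end{equation}
\end{lemma}

\begin{proof}
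For small real $s$, the inputs $p(1+su)$ and $q(1+sv)$ give the output law
$Q(1+\Delta)$, where $\Delta=s(Ru+Rv)+s^2R(uv)$. Its entropy is
\[
C+\E[\omega\Delta]-\tfrac12\E\Delta^2+O(s^3)
=C+s\,\E[d(u+v)]+s^2\bigl(\E[duv]-\tfrac12\|Ru+Rv\|^2\bigr)+O(s^3).
\]
This is at most $C$. Hence the linear coefficient vanishes for all $u,v$, and
the quadratic coefficient is nonpositive. Since $\E d=0$, the lemma follows.
\end{proof}

The next lemma expresses $d$ through functions that the receiver can observe.

\begin{lemma}[Representations of $d$]\label{lem:represent}
There are orthonormal systems $(\psi_r)$ and $(\psi'_r)$ in $L^2_0(Q)$ and
numbers $\lambda_r\in[0,2]$ such that
\begin{equation}\label{eq:svd}
d(x,y)=\sum_r\lambda_r\,\E[\psi_r(Z)\mid X=x]\;\E[\psi'_r(Z)\mid Y=y].
\end{equation}
If $(e_t)$ is an orthonormal basis of $L^2_0(q)$, then
\begin{equation}\label{eq:ge}
d(x,y)=\sum_tg_t(x)e_t(y),\qquad g_t(x)=\E[\chi_t(Z)\mid X=x],
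\end{equation}
for some $\chi_t\in L^2_0(Q)$ with $\|\chi_t\|\le2$. Moreover, for all
$u\in L^2_0(p)$ and $v\in L^2_0(q)$,
\begin{equation}\label{eq:null}
\sum_t\bigl(\E[g_tu]\bigr)^2\le4\|Ru+Rv\|^2-4\,\E[duv].
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:hessian} to $(\pm su,v/s)$ and take the infimum over $s>0$.
This gives $|\E[duv]|\le2\|Ru\|\|Rv\|$. Thus $(Ru,Rv)\mapsto\E[duv]$ is a
well-defined bilinear form of norm at most two on a pair of subspaces of
$L^2_0(Q)$. Its singular value decomposition reads
\[
\E[duv]=\sum_r\lambda_r\,\E[u\,\psi_r(Z)]\;\E[v\,\psi'_r(Z)].
\]
Both sides of \eqref{eq:svd} are centered in each variable, so this proves
\eqref{eq:svd}. For \eqref{eq:ge}, take
$\chi_t=\sum_r\lambda_r\E[e_t(Y)\psi'_r(Z)]\,\psi_r$ and use Bessel's
inequality.

By \eqref{eq:hessian}, the quadratic form
$\mathcal Q(u,v)=\|Ru+Rv\|^2-2\E[duv]$ is positive semidefinite. Let
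$v'\in L^2_0(q)$ have norm one, so that $\mathcal Q(0,v')\le1$. The
Cauchy--Schwarz inequality for $\mathcal Q$, applied to $(u,v)$ and $(0,v')$,
gives
\[
\bigl|\langle Ru+Rv,Rv'\rangle-\E[duv']\bigr|\le\mathcal Q(u,v)^{1/2}.
\]
Hence $|\E[duv']|\le\|Ru+Rv\|+\mathcal Q(u,v)^{1/2}$. The supremum of
$\E[duv']^2$ over $v'$ is the left side of \eqref{eq:null}, and
$(s+s')^2\le2s^2+2s'^2$ finishes the proof.
\end{proof}

The indices $r$ and $t$ take at most $N$ values. When different coordinates
use different maximizers, we pad the systems with zero functions to obtain
common index sets.

\section{Extracting a stable section}\label{sec:stable}

We now work along a sequence of input pairs, whose length $n$ depends on the
member of the sequence. The notation $o(n)$ denotes a quantity whose ratio to
$n$ tends to zero along the sequence, and $\limsup$ without a subscript is
also taken along it. For an independent pair $(X,Y)$ and an $\eps$-sample
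$T$, define
\[
\mu_j(\eps)^2:=2I(X_j;X_T\mid T)+2I(Y_j;Y_T\mid T).
\]
This is nondecreasing in $\eps$. The sequence is \emph{stable} if
\begin{equation}\label{eq:stable}
\lim_{\eps\to0}\ \limsup\ \frac1n\sum_{j=1}^n\mu_j(\eps)^2=0.
\end{equation}
In words, a sparse sample says little about a typical coordinate.

\begin{lemma}[Stable sequence]\label{lem:stable}
If $C_\alpha=C>0$, there is a stable sequence of independent pairs
$(X^*,Y^*)$ with $H_\alpha(f(X^*,Y^*))\ge nC-o(n)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\log(|\cX||\cY|)$ and
$m(X,Y)=n^{-1}\sum_j(H(X_j)+H(Y_j))\in[0,\Lambda]$. For $\eta>0$, let
$m(\eta)$ be the infimum of $m(X,Y)$ over independent pairs of all lengths
with $H_\alpha(f(X,Y))\ge n(C-\eta)$. As $\eta$ decreases to zero, $m(\eta)$
increases to a limit $m_0$. Choose a sequence with
$H_\alpha(f(X^*,Y^*))\ge nC-o(n)$ and $\limsup m(X^*,Y^*)\le m_0$.

Fix $\eps$, and form a random section by revealing $X^*_T$ and $Y^*_T$ on an
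$\eps$-sample. The expectation of $\log(1/\Prob(\mathcal E))$ is at most
$\eps n\Lambda$. By Markov's inequality and \eqref{eq:section}, far enough
along the sequence the section has R\'enyi output entropy at least
$n(C-2\kappa\Lambda\sqrt\eps)$ with probability at least $1-\sqrt\eps$. The
expected value of $m$ for the section is therefore at least
$(1-\sqrt\eps)\,m(2\kappa\Lambda\sqrt\eps)$. That expected value also equals
$m(X^*,Y^*)-(2n)^{-1}\sum_j\mu_j(\eps)^2$. Consequently,
\[
\limsup\frac1{2n}\sum_j\mu_j(\eps)^2
\le m_0-(1-\sqrt\eps)\,m(2\kappa\Lambda\sqrt\eps),
\]
and the right side tends to zero with $\eps$.
\end{proof}

We next make the marginals exactly optimal and attach an exactly independent
version of the output. We use Marton's inequality~\cite{Marton}: a law $P$ and
a product law $\Pi$ on $\cZ^n$ have a coupling whose expected Hamming distance
is at most $(nD(P\|\Pi)/2)^{1/2}$. Let $\cO_\gamma$ be the set of maximizers in
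which every nonzero probability $p(x)$ or $q(y)$ is at least $\gamma$.

\begin{lemma}[Independent model of the output]\label{lem:model}
Let $(X^*,Y^*)$ be as in Lemma~\ref{lem:stable}, and let $0<\beta<1$. There
are $\gamma>0$ and a subsequence along which one can define random vectors
$X,Y,\Zo$, jointly with $X^*,Y^*$, and sets $G\subseteq[n]$ as follows.
\begin{enumerate}
\item[(a)] The vectors $X,Y$ are independent and form a stable sequence.
\item[(b)] The laws $(p_j,q_j)$ of $X_j,Y_j$ belong to $\cO$ for every $j$,
and to $\cO_\gamma$ for $j\in G$. Also $|G|\ge(1-\beta)n$.
\item[(c)] The coordinates of $\Zo$ are independent, and $\Zo_j$ has the same
law $Q_j$ as $Z_j:=f(X_j,Y_j)$.
\item[(d)] The expected Hamming distances between $X$ and $X^*$, between $Y$
and $Y^*$, and between $Z$ and $\Zo$ are $o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z^*=f(X^*,Y^*)$. Then
\begin{equation}\label{eq:tight}
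nC-o(n)\le H(Z^*)\le\sum_jH(Z^*_j)\le nC.
\end{equation}
Pass to a subsequence along which the empirical distribution of the $n$ pairs
of marginal laws of $(X^*_j,Y^*_j)$ converges weakly to a measure $\nu$. By
\eqref{eq:tight}, $\nu(\cO)=1$. The sets $\cO_\gamma$ are closed and increase
to $\cO$, so $\nu(\cO_\gamma)>1-\beta$ for some $\gamma>0$. Every open
neighborhood of $\cO_\gamma$ eventually contains at least $(1-\beta)n$ of the
marginal pairs. We may therefore choose $G$ so that the distance from the
$j$th pair to $\cO_\gamma$ tends to zero uniformly for $j\in G$. Let
$(p_j,q_j)$ be a nearest point of $\cO_\gamma$ if $j\in G$, and of $\cO$
otherwise. The average distance moved tends to zero.

Obtain $X_j\sim p_j$ from $X^*_j$, and $Y_j\sim q_j$ from $Y^*_j$, by maximal
couplings that use independent randomness for each user and coordinate. This
changes $o(n)$ symbols in expectation and keeps the users independent. By
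data processing on the event $j\notin T$,
\[
I(X_j;X_T\mid T)\le I(X^*_j;X^*_T\mid T)+\eps\log|\cX|,
\]
and similarly for $Y$. Stability is therefore preserved.

By \eqref{eq:tight}, the divergence of the law of $Z^*$ from the product of its
marginals is $o(n)$. Marton's inequality couples $Z^*$, at expected distance
$o(n)$, to a vector with independent coordinates and the same marginals.
Adjusting its coordinates independently to the laws $Q_j$ produces $\Zo$. The
triangle inequality gives (d).
\end{proof}

Until the end of Section~\ref{sec:converse}, we use the objects of
Lemma~\ref{lem:model}. The functions of Section~\ref{sec:entropy} for
$(p_j,q_j)$ carry an additional subscript $j$. The letter $K$ denotes
constants that depend only on $N$ and $\gamma$. For $j\in G$, every nonzero
value of $Q_j$ is at least $\gamma^2$. Hence $\omega_j$ is bounded by $K$, as is
every function of norm at most two with respect to $p_j$, $q_j$, or $Q_j$.
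We put
\[
\pi_j:=\Prob(Z_j\ne\Zo_j),\qquad\text{so that}\qquad\sum_j\sqrt{\pi_j}=o(n).
\]

\section{A decoupling estimate}\label{sec:decoupling}

A sum of many small functions of the outputs splits into a function of $X$, a
function of $Y$, and a mixed part. This section shows that the mixed part
carries almost no information about an individual coordinate.

All coordinate indices in this section and the next range over $G$. Our
quantities depend on a parameter $\tau\in(0,1)$. A family of numbers $(a_j)$
is \emph{negligible} if, for every $\eta>0$,
\[
\lim_{\tau\to0}\ \limsup\ \frac1n\bigl|\{j\in G:|a_j|>\eta\}\bigr|=0.
\]
Sums, products, constant multiples, and square roots of nonnegative negligible
families are negligible. By \eqref{eq:stable} and Markov's inequality,
$(a_j)$ is negligible if there is a negligible family $(b_j)$ such that
\begin{equation}\label{eq:rule}
|a_j|\le K\bigl(\mu_j(2\eps)+|b_j|/\eps\bigr)\qquad\text{for all }0<\eps<1/2.
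\end{equation}

Suppose that, for each $\tau$, we are given weights $w_{ji}\ge0$ with
$w_{jj}=0$ and functions $h_{ji}\in L^2_0(Q_i)$ satisfying
\begin{equation}\label{eq:diffuse}
h_{ji}^2\le Kw_{ji},\qquad w_{ji}\le K\tau^2,\qquad
\sum_iw_{ji}\le K,\qquad\sum_jw_{ji}\le K.
\end{equation}
Set $H_j=\sum_ih_{ji}(Z_i)$ and $\Ho_j=\sum_ih_{ji}(\Zo_i)$, and suppose also
that
\begin{equation}\label{eq:close}
\sum_j\|H_j-\Ho_j\|^2=o(n)\qquad\text{for each fixed }\tau.
\end{equation}
The variable $\Ho_j$ is a sum of independent centered terms, so
$\|\Ho_j\|_4\le K$ by \eqref{eq:diffuse}. We may ignore the $o(n)$ indices with
$\|H_j-\Ho_j\|>1$, and so assume $\|H_j\|\le K$. Write
\begin{equation}\label{eq:split}
H_j=H^X_j+H^Y_j+B_j,\qquad H^X_j=\E[H_j\mid X],\quad H^Y_j=\E[H_j\mid Y].
\end{equation}
The three parts are orthogonal, and each has norm at most $K$. Since $X$ and
$Y$ are independent,
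\[
B_j=\sum_ib_{ji}(X_i,Y_i),
\]
where $b_{ji}$ is centered in each variable and $b_{ji}^2\le Kw_{ji}$.

\begin{lemma}[Decoupling]\label{lem:decoupling}
The families
\[
\sup\bigl|\E[F(X)\,e(Y_j)B_j]\bigr|\qquad\text{and}\qquad
\sup\bigl|\E[g(X_j)\,e(Y_j)B_j^2]\bigr|
\]
are negligible. Here the suprema are over $\|F\|\le1$, over $|g|\le1$, and over
centered $e$ with $|e|\le1$. The same holds with the users exchanged.
\end{lemma}

\begin{proof}
Let $T$ be an $\eps$-sample, and let $\cF$ be generated by $(T,Y_T)$. Pinsker's
inequality gives $\|\E[e(Y_j)\mid\cF]\|\le\mu_j(\eps)$. For a function $S$ of
$Y$ and any $\cF$-measurable $\widehat S$, we also have
$\E|S-\E[S\mid\cF]|\le2\E|S-\widehat S|$. It follows that
\begin{equation}\label{eq:sample}
\bigl|\E[e(Y_j)S]\bigr|\le\mu_j(\eps)\|S\|+2\,\E|S-\widehat S|.
\end{equation}
The same inequality holds for $X$.

\emph{Step 1: a weighted Bessel inequality.}
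Put $\varphi_{ix}=\mathbf 1\{X_i=x\}-p_i(x)$. Let $\sigma_j$ be the least
constant such that, for all functions $F$ of $X$,
\begin{equation}\label{eq:sigma}
\sum_{i,x}w_{ji}\bigl(\E[F\varphi_{ix}]\bigr)^2\le\sigma_j\|F\|^2.
\end{equation}
It is the largest eigenvalue of the Gram matrix of the functions
$\sqrt{w_{ji}}\,\varphi_{ix}$, and is thus at most its Frobenius norm. As
$|\varphi_{ix}|\le1$,
\[
\sigma_j^2\le\sum_iw_{ji}\sum_{x,x'}\ \sum_kw_{jk}
\bigl|\E[\varphi_{ix}\varphi_{kx'}]\bigr|.
\]
The innermost sum is $\E[\varphi_{ix}S]$ for
$S=\sum_k\pm w_{jk}\varphi_{kx'}$ with suitable signs, and $|S|\le K$. Let
$\widehat S$ be $\eps^{-1}$ times the same sum restricted to $k\in T$. Then
$\E(S-\widehat S)^2\le\eps^{-1}\sum_kw_{jk}^2\le K\tau^2/\eps$. By
\eqref{eq:sample} for $X$, the innermost sum is at most
$K(\mu_i(\eps)+\tau/\sqrt\eps)$. Summing over $j$ and using
\eqref{eq:diffuse} gives
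\[
\frac1n\sum_j\sigma_j^2\le K\Bigl(\frac1n\sum_i\mu_i(\eps)+\frac\tau{\sqrt\eps}\Bigr).
\]
Take the limit along the sequence, then let $\tau\to0$, and finally let
$\eps\to0$. By stability, $(\sigma_j)$ is negligible.

\emph{Step 2: sampling the mixed part.}
Let $\E_X$ denote expectation over $X$ alone, and put
$B_{j,T}=\eps^{-1}\sum_{i\in T}b_{ji}(X_i,Y_i)$. We have
$b_{ji}(X_i,y)=\sum_xb_{ji}(x,y)\varphi_{ix}$. For a fixed value of $Y$ and any
function $F$ of $X$, averaging over $T$ and using \eqref{eq:sigma} gives
\begin{equation}\label{eq:swap}
\E_T\bigl(\E_X[F\,(B_j-B_{j,T})]\bigr)^2
\le\frac1\eps\sum_i\bigl(\E_X[F\,b_{ji}(X_i,Y_i)]\bigr)^2
\le\frac{K\sigma_j}\eps\,\E_XF^2.
\end{equation}
For the first assertion, take $S=\E_X[FB_j]$ and $\widehat S=\E_X[FB_{j,T}]$.
Then $\|S\|\le K$, and $\widehat S$ is $\cF$-measurable. By \eqref{eq:sample}
and \eqref{eq:swap},
\[
\bigl|\E[F(X)e(Y_j)B_j]\bigr|\le K\bigl(\mu_j(\eps)+\sqrt{\sigma_j/\eps}\bigr),
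\]
which has the form \eqref{eq:rule}.

\emph{Step 3: the square of the mixed part.}
Let $T'$ be a second, independent $\eps$-sample. Writing $g$ for $g(X_j)$, put
$S=\E_X[gB_j^2]$ and $\widehat S=\E_X[gB_{j,T}B_{j,T'}]$. Then
\[
S-\widehat S=\E_X[gB_j(B_j-B_{j,T})]+\E_X[gB_{j,T}(B_j-B_{j,T'})].
\]
Apply \eqref{eq:swap} to the first term, and to the second with $T$ held
fixed. Since $\E B_j^2\le K$ and $\E B_{j,T}^2\le K/\eps$, we obtain
$\E|S-\widehat S|\le K\sqrt{\sigma_j}/\eps$.

We have no $L^2$ bound for $S$, so we compare it with
$S^\circ=\E_X[g\,(B^\circ_j)^2]$, where
\[
B^\circ_j=\E[\Ho_j\mid X,Y]-\E[\Ho_j\mid X]-\E[\Ho_j\mid Y].
\]
Here $\|B^\circ_j\|_4\le K$ and $\|B_j-B^\circ_j\|\le3\|H_j-\Ho_j\|$. Hence
$\|S^\circ\|\le K$ and $\E|S-S^\circ|\le K\|H_j-\Ho_j\|$. The variable
$\widehat S$ depends on $Y$ only through the sample $T\cup T'$, whose density
is at most $2\eps$. Applying \eqref{eq:sample} to $S^\circ$, with $T$ and $T'$
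both included in $\cF$, gives
\[
\bigl|\E[g(X_j)e(Y_j)B_j^2]\bigr|
\le K\bigl(\mu_j(2\eps)+\sqrt{\sigma_j}/\eps+\|H_j-\Ho_j\|\bigr).
\]
By \eqref{eq:close}, this also has the form \eqref{eq:rule}. The hypotheses are
symmetric in the two users.
\end{proof}

\section{Excluding weak correlations}\label{sec:weak}

\subsection{Intuition: what pairwise tests miss}

Consider the binary adder channel with inputs written as $\pm1$. Then
$d(x,y)$ is a multiple of $xy$. Suppose that $X$ and $Y$ are centered, with
covariance matrices $I+J$ and $I-J$, where $J$ has zero diagonal and small
entries. The coordinates of $Z=X+Y$ are uncorrelated. Nevertheless,
\[
\Var\sum_jX_jY_j=n-\sum_{i,j}J_{ji}^2,
\]
so these correlations can cancel the fluctuations that a converse must
exploit. They are revealed by the identity
\[
\E\bigl[X_jY_j\,(JZ)_j^2\bigr]=-2\Bigl(\sum_iJ_{ji}^2\Bigr)^2.
\]
Indeed, $X_jY_j$ is a centered function of $Z_j$, and $(JZ)_j$ involves only
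the other outputs. The left side would therefore vanish if the outputs were
independent. For a general channel, Lemma~\ref{lem:decoupling} removes the
terms caused by the nonlinearity of $f$, and \eqref{eq:null} takes the place
of the negative square.

\subsection{Near and far pairs}

For $i,j\in G$, define
\begin{equation}\label{eq:c}
\widehat g_{jt}:=\E[\chi_{jt}(\Zo_j)\mid X],\qquad
c_{jt}(i,r):=\E[\widehat g_{jt}\,\psi_{ir}(\Zo_i)].
\end{equation}
Since $g_{jt}(X_j)=\E[\chi_{jt}(Z_j)\mid X]$, we have
\begin{equation}\label{eq:ghat}
\|\widehat g_{jt}-g_{jt}(X_j)\|\le K\sqrt{\pi_j}.
\end{equation}
Fix $t$. The variables $\chi_{jt}(\Zo_j)$ are orthogonal with norms at most two,
the nonzero $\psi_{ir}(\Zo_i)$ are orthonormal, and conditional expectation is
a contraction. Thus the matrix $(c_{jt}(i,r))$, with rows $j$ and columns
$(i,r)$, has operator norm at most two. Its rows and columns then also have
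Euclidean norm at most two.

Call the ordered pair $(j,i)$ \emph{near} if $i=j$ or if
$|c_{jt}(i,r)|>\tau$ for some $t,r$. Otherwise call it \emph{far}. By the row
and column bounds, each coordinate occurs in at most $K/\tau^2$ near pairs.

\begin{proposition}[Far coefficients vanish]\label{prop:far}
For every $t$, the family
\[
a_{jt}:=\sum_{i:\,(j,i)\ \mathrm{far}}\ \sum_rc_{jt}(i,r)^2
\]
is negligible.
\end{proposition}

\begin{proof}
For far pairs, put $h_{ji}=\sum_rc_{jt}(i,r)\psi_{ir}$ and
$w_{ji}=\sum_rc_{jt}(i,r)^2$. For near pairs, put both equal to zero. Then
\eqref{eq:diffuse} holds. The matrix of near entries has bounded entries and at
most $K/\tau^2$ nonzero entries in each row and column. The matrix of far
entries therefore has operator norm at most $K/\tau^2$, and
\[
\sum_j\|H_j-\Ho_j\|^2
\le\frac K{\tau^4}\sum_{i,r}\|\psi_{ir}(Z_i)-\psi_{ir}(\Zo_i)\|^2=o(n).
\]
This is \eqref{eq:close}, so Lemma~\ref{lem:decoupling} applies. Define the
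centered functions
\[
u_j(X_j):=\E[H_j\mid X_j],\qquad v_j(Y_j):=\E[H_j\mid Y_j],
\]
and write $\approx$ when the difference of two families is negligible. We test
the independence of $\Zo_j$ and $\Ho_j$ in two ways.

First let $\chi\in L^2_0(Q_j)$ with $\|\chi\|\le1$. Since
$\E[\chi(\Zo_j)\Ho_j]=0$, we have $\E[\chi(Z_j)H_j]\approx0$, uniformly in
$\chi$. On the other hand, \eqref{eq:split} and the independence of $X$ and
$Y$ give
\[
\E[\chi(Z_j)H_j]=\E[\chi(Z_j)(u_j+v_j)]+\E[\chi(Z_j)B_j].
\]
The function $\chi(f(x,y))$ is a bounded function of $x$ plus at most $N$ terms
$g(x)e(y)$, with $g,e$ bounded by $K$ and $e$ centered. The function of $x$
contributes zero to $\E[\chi(Z_j)B_j]$, and the other terms are covered by
Lemma~\ref{lem:decoupling}. Taking the supremum over $\chi$ yields
\begin{equation}\label{eq:linear-test}
\|R_ju_j+R_jv_j\|\approx0.
\end{equation}

Next, $\E[\omega_j(\Zo_j)(\Ho_j)^2]=0$. Write $d_j$ for
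$d_j(X_j,Y_j)=\omega_j(Z_j)$. The bounds on $\omega_j$ and $\|\Ho_j\|_4$ give
\[
\bigl|\E[d_jH_j^2]\bigr|\le K\bigl(\|H_j-\Ho_j\|+\sqrt{\pi_j}\bigr)\approx0.
\]
Expand $H_j^2$ using \eqref{eq:split}. Because $d_j$ is centered in each
variable, the terms $(H^X_j)^2$ and $(H^Y_j)^2$ contribute zero. Independence
gives $\E[d_jH^X_jH^Y_j]=\E[d_ju_jv_j]$. Hence
\[
\E[d_jH_j^2]=2\,\E[d_ju_jv_j]+2\,\E[d_jH^X_jB_j]+2\,\E[d_jH^Y_jB_j]+\E[d_jB_j^2].
\]
Insert $d_j=\sum_sg_{js}(X_j)e_{js}(Y_j)$, in which both factors are centered and
bounded by $K$. The last three terms are negligible by
Lemma~\ref{lem:decoupling}. For the second term we use $F=g_{js}(X_j)H^X_j$,
and for the third we exchange the users. Therefore
\begin{equation}\label{eq:cubic-test}
\E[d_ju_jv_j]\approx0.
\end{equation}

Combining \eqref{eq:linear-test} and \eqref{eq:cubic-test} with
\eqref{eq:null} shows that $\E[g_{jt}u_j]\approx0$. Finally, by \eqref{eq:c}
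and \eqref{eq:ghat},
\[
a_{jt}=\E[\widehat g_{jt}\Ho_j]\approx\E[g_{jt}(X_j)H_j]=\E[g_{jt}u_j].\qedhere
\]
\end{proof}

\section{The coupling converse}\label{sec:converse}

We first compute the coefficient that will govern the gain from the coupling.
For $i,j\in G$, put
\begin{equation}\label{eq:rho}
c'_{jt}(i,r):=\E[e_{jt}(Y_j)\psi'_{ir}(\Zo_i)],\qquad
\rho_{ji}:=\sum_{t,r}\lambda_{ir}\,c_{jt}(i,r)\,c'_{jt}(i,r).
\end{equation}
Bessel's inequality gives $\sum_{i,r}c'_{jt}(i,r)^2\le1$.

\begin{lemma}[No cancellation]\label{lem:response}
One has
\[
\sum_{i,j\in G}\rho_{ji}=\sum_{j\in G}V(p_j,q_j)+o(n).
\]
\end{lemma}

\begin{proof}
Since $X$ and $Y$ are independent,
\[
\rho_{ji}=\E\Bigl[\Bigl(\sum_t\widehat g_{jt}\,e_{jt}(Y_j)\Bigr)
\Bigl(\sum_r\lambda_{ir}\,\E[\psi_{ir}(\Zo_i)\mid X]\;
\E[\psi'_{ir}(\Zo_i)\mid Y]\Bigr)\Bigr].
\]
Both factors are bounded by $K$. By \eqref{eq:ge}, the first is within
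$K\sqrt{\pi_j}$ in $L^2$ of $d_j(X_j,Y_j)$, and hence of $\omega_j(\Zo_j)$. By
\eqref{eq:svd}, the second is within $K\sqrt{\pi_i}$ of $\omega_i(\Zo_i)$. As
the coordinates of $\Zo$ are independent,
\[
\bigl|\rho_{ji}-V(p_j,q_j)\mathbf 1\{i=j\}\bigr|
\le K\bigl(\sqrt{\pi_j}+\sqrt{\pi_i}\bigr).
\]
Each coordinate occurs in at most $K/\tau^2$ near pairs. For fixed $\tau$, the
near pairs thus contribute $\sum_{j\in G}V(p_j,q_j)+o(n)$.

By the Cauchy--Schwarz inequality, the far pairs with first index $j$
contribute at most $2\sum_t\sqrt{a_{jt}}$ in absolute value. This family is
bounded, and it is negligible by Proposition~\ref{prop:far}. The $\limsup$ of
its average therefore tends to zero as $\tau\to0$. The sum in the statement
does not depend on $\tau$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renyi}]
Proposition~\ref{prop:basic} gives one direction. For the other, suppose that
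$C_\alpha=C$ and that no maximizer is flat. Then $C>0$, and
$V_0:=\min_{\cO}V>0$ by compactness. Choose $\beta$ with
$\beta(V_0+4N)\le V_0/2$, and apply Lemmas~\ref{lem:stable}
and~\ref{lem:model}.

\emph{The coupling.}
For $i\in G$, let
\[
k_i(z,z')=\sum_r\lambda_{ir}\psi_{ir}(z)\psi'_{ir}(z').
\]
Orthonormality gives $\sum_r\psi_{ir}(z)^2\le1/Q_i(z)$, and likewise for
$\psi'_{ir}$. Thus $|k_i|\le2/\gamma^2$. Fix $0<\theta\le\gamma^2/2$, and let
the pairs $(U_i,U'_i)$, $i\in G$, be independent with laws
\[
Q_i(z)Q_i(z')\bigl(1-\theta k_i(z,z')\bigr).
\]
Both $U$ and $U'$ have the law of $\Zo_G$. Given $(U,U')$, draw
$(X^{*\prime},X')$ from the conditional law of $(X^*,X)$ given $\Zo_G=U$.
Independently, draw $(Y^{*\prime},Y')$ from the conditional law of $(Y^*,Y)$
given $\Zo_G=U'$. These pairs have the laws of $(X^*,X)$ and $(Y^*,Y)$,
respectively. Data processing and the bound of divergence by $\chi^2$ give
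\begin{equation}\label{eq:cost}
I(X^{*\prime};Y^{*\prime})\le\sum_{i\in G}I(U_i;U'_i)
\le\theta^2\sum_{i,r}\lambda_{ir}^2\le4N\theta^2n.
\end{equation}

\emph{The gain.}
Let $F,F'$ be centered functions of $\Zo_G$. Write their orthogonal
Efron--Stein decompositions as $F=\sum_JF_J$ and $F'=\sum_JF'_J$, where $J$
runs over the nonempty subsets of $G$. The $J$th component depends only on
the coordinates in $J$ and is centered in each of them. The kernel $k_i$
defines an operator of norm at most two on $L^2_0(Q_i)$. Hence
\[
\E[F(U)F'(U')]=\sum_J\Bigl\langle F_J,\Bigl(\bigotimes_{i\in J}(-\theta k_i)\Bigr)F'_J\Bigr\rangle,
\]
and the $J$th term is at most $(2\theta)^{|J|}\|F_J\|\|F'_J\|$ in absolute
value. As $2\theta\le1$, we obtain
\begin{align}
\bigl|\E[F(U)F'(U')]\bigr|&\le2\theta\|F\|\|F'\|,\label{eq:crude}\\
\Bigl|\E[F(U)F'(U')]+\theta\sum_{i,r}\lambda_{ir}\E[F\psi_{ir}(\Zo_i)]\,
\E[F'\psi'_{ir}(\Zo_i)]\Bigr|&\le4\theta^2\|F\|\|F'\|.\label{eq:fine}
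\end{align}
Take $F=\E[g_{jt}(X_j)\mid\Zo_G]$ and $F'=\E[e_{jt}(Y_j)\mid\Zo_G]$. Then
$\|F\|\le2$, $\|F'\|\le1$, and
\[
\E[F(U)F'(U')]=\E[g_{jt}(X'_j)e_{jt}(Y'_j)].
\]
For $j\notin G$, summing \eqref{eq:crude} over $t$ gives
$\E d_j(X'_j,Y'_j)\le4N\theta$. For $j\in G$ we use \eqref{eq:fine}. By
\eqref{eq:ghat} and Bessel's inequality, replacing $g_{jt}(X_j)$ by
$\widehat g_{jt}$ changes the sum in \eqref{eq:fine} by at most
$K\sqrt{\pi_j}$. Therefore
\[
\E d_j(X'_j,Y'_j)\le-\theta\sum_{i\in G}\rho_{ji}+8N\theta^2+K\sqrt{\pi_j}.
\]
Lemma~\ref{lem:response} and the choice of $\beta$ now yield
\begin{align}
\sum_{j=1}^n\E d_j(X'_j,Y'_j)
&\le-\theta(1-\beta)V_0n+4N\theta\beta n+8N\theta^2n+o(n)\nonumber\\
&\le-\tfrac12\theta V_0n+8N\theta^2n+o(n).\label{eq:gain}
\end{align}

\emph{The contradiction.}
The variables $X'_j$ and $Y'_j$ lie in the supports of $p_j$ and $q_j$. Since
entropy is at most cross entropy,
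\[
H\bigl(f(X'_j,Y'_j)\bigr)\le\E\bigl[-\log Q_j(f(X'_j,Y'_j))\bigr]
=C+\E d_j(X'_j,Y'_j).
\]
The words $f(X',Y')$ and $f(X^{*\prime},Y^{*\prime})$ differ in $o(n)$
positions in expectation, by Lemma~\ref{lem:model}(d). By Fano's inequality,
their sums of marginal entropies differ by $o(n)$. Apply
Lemma~\ref{lem:change} to $(X^{*\prime},Y^{*\prime})$ and use \eqref{eq:cost}
and \eqref{eq:gain}. This gives
\[
nC-o(n)\le H_\alpha\bigl(f(X^*,Y^*)\bigr)
\le nC-\tfrac12\theta V_0n+(8+4\kappa)N\theta^2n+o(n),
\]
which is false for a sufficiently small fixed $\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A flat maximizer has $C=\log|\supp Q|$, so none exists unless $C$ is the
logarithm of an integer. If no maximizer is flat, then
$\delta:=C-C_\infty$ is positive by Theorem~\ref{thm:renyi}.
Proposition~\ref{prop:basic} gives \eqref{eq:main} and
$C_0\le\Cl\le C-\delta$.
\end{proof}

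\section{Achievability for adder channels}\label{sec:achievability}

\subsection{List codes from a flat maximizer}

\begin{proof}[Proof of Theorem~\ref{thm:adder}(a)]
Necessity follows from Theorem~\ref{thm:main}. Suppose that $(p,q)$ is a flat
maximizer. We may assume $C>0$. Fix $0<\eta<1$. Since $C\le H(p)+H(q)$, there
are $R_1,R_2\ge0$ with
\[
R_1+R_2=(1-\eta)C,\qquad R_1\le(1-\eta)H(p),\qquad R_2\le(1-\eta)H(q).
\]
Draw $M_1=\lceil e^{nR_1}\rceil$ independent words from $p^{\otimes n}$, and
independently draw $M_2=\lceil e^{nR_2}\rceil$ words from $q^{\otimes n}$. Let
$A$ and $B$ be the sets of words obtained. If $R_1>0$, a typical word has
probability $e^{-nH(p)+o(n)}$, so the expected fraction of atypical or repeated
draws tends to zero. Hence $|A|\ge M_1/2$ with probability tending to one, and
this is trivial if $R_1=0$. The same holds for $B$.

Distinct pairs with the same sum differ in both entries. If an output word has
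$L$ preimages in $A\times B$, they therefore come from $L$ disjoint pairs of
draws. By flatness, each pair of draws has a prescribed sum with probability
at most $e^{-nC}$. The probability that some output has $L$ preimages is thus
at most
\[
|\cZ|^n\bigl(M_1M_2e^{-nC}\bigr)^L\le|\cZ|^n\bigl(4e^{-\eta nC}\bigr)^L.
\]
This tends to zero for a fixed $L>\log|\cZ|/(\eta C)$. Hence
$\Cl\ge(1-\eta)C$ for every $\eta$.
\end{proof}

\subsection{Unique decoding for interval alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:adder}(b)]
A direct sum as in the statement is a uniquely decodable pair of length one
that uses every output. In that case $C_0=C=\log(a+b-1)$.

Conversely, suppose that $C_0=C$. By Theorem~\ref{thm:main} there is a flat
maximizer $(p,q)$. Let its supports be $S$ and $S'$. If $x\in\cX$ and
$x+S'\not\subseteq S+S'$, moving mass $s$ to $x$ increases the output entropy by
a positive multiple of $s\log(1/s)$, up to $O(s)$. Maximality therefore gives
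$\cX+S'=S+S'$, and likewise $S+\cY=S+S'$. Comparing minima and maxima shows
that $0,a-1\in S$ and $0,b-1\in S'$. It follows that $S+S'$ contains both $\cX$
and $(a-1)+\cY$, so the output is uniform on $\{0,\ldots,a+b-2\}$.

The rest is the argument of Krasner and Ranulac~\cite{KR}. Let
$P(t)=\sum_iP_it^i$ and $P'(t)=\sum_iP'_it^i$ be the generating polynomials of
$p$ and $q$, scaled so that $P_0=P'_0=1$. Then
\[
P(t)P'(t)=1+t+\cdots+t^{a+b-2}.
\]
Both factors are real, have all their roots on the unit circle, and are
positive at $t=1$. They are therefore palindromic. The coefficient of
$t^{a-1}$ in the product is then $\sum_iP_iP'_i=1$. Since the coefficients are
nonnegative, $P_iP'_i=0$ for every $i\ge1$. For $1\le i\le a+b-2$, we have
\[
P_i+P'_i=1-\sum_{0<l<i}P_lP'_{i-l}.
\]
Induction on $i$ shows that all coefficients are zero or one. Thus the sum
$S+S'$ is direct. If $a=b$, then $P_{a-1}=P'_{a-1}=1$, contrary to
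$P_{a-1}P'_{a-1}=0$.
\end{proof}

For example, when $a=2$, the Shannon sum capacity is attainable without error
exactly when $b$ is odd.

\subsection{Scope of the criterion}

We have not shown that a flat maximizer suffices for $C_0=C$ on an arbitrary
deterministic channel. For general finite alphabets in $\mathbb Z$, a flat
maximizer gives a factorization of a polynomial with coefficients zero and one
into two polynomials with nonnegative coefficients. The unfair $0$--$1$
polynomials conjecture, discussed in~\cite{Ghidelli}, asserts that such factors
have coefficients zero and one after scaling. Whenever this holds for the
factorization in question, Theorem~\ref{thm:main} shows that $C_0=C$ is
equivalent to the existence of an optimal code of length one. None of our
proofs uses that conjecture. All our results concern two users.

\end{document}
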